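\documentclass[aps,prd,reprint,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks

\begin{document}

\title{Ghost Free Theories in Unitary Gauge: All Candidates Linear in Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the scalar-tensor theories that have no Ostrogradsky mode in unitary gauge, among all Lagrangians that are polynomials of any degree in the second derivatives of the scalar field and at most linear in the Riemann tensor and the third derivatives. We assume that the metric has a nondegenerate kinetic term at small gradients, and we require the extra mode to be absent on a general background for every choice of the lower-order terms $P(\phi,X)+Q(\phi,X)\Box\phi$. After a 3+1 decomposition, we count the degrees of freedom from the determinant of the linearized field equations, without assuming how the higher derivatives cancel. We find that there are at most three if and only if a rescaling of the spatial metric by a function of $\phi$ and $X$ turns the Lagrangian, up to a total derivative, into a spatially covariant theory with no velocity of the lapse. We then list, to all orders, the theories that can be written without third derivatives. For the parity-even couplings of the curvature to two second derivatives, among which Joshi, Panda and Vidyarthi found a two-function family, the complete solution contains nine functions of $\phi$ and $X$ and three functions of $\phi$.
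\end{abstract}

\maketitle

\section{Introduction}
Scalar-tensor theories modify General Relativity (GR) by a single field $\phi$, and they are the usual setting for models of inflation and dark energy. A basic problem is to decide which Lagrangians describe two tensor degrees of freedom (DOF), one scalar, and nothing more.

When the Lagrangian contains the second derivatives $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, a further mode, the Ostrogradsky ghost, is generally present \cite{Woodard}. It is absent in Horndeski theory \cite{Horndeski}, in its extension \cite{GLPV}, and in the degenerate higher-order scalar-tensor (DHOST) theories, which have been classified at quadratic \cite{LN} and cubic \cite{cubic} order in $\phi_{\mu\nu}$. In these classifications the curvature enters only through $R$ and $G^{\mu\nu}\phi_{\mu\nu}$.

If the gradient of $\phi$ is timelike, one may ask for degeneracy only in the unitary gauge $t=\phi$. This defines the larger class of U-DHOST theories, whose additional mode in other gauges does not propagate \cite{DeFelice,DMT}. De Felice et al.\ \cite{DeFelice} classified the quadratic and cubic theories with a degenerate kinetic matrix in this gauge. They also wrote down a family with arbitrary powers of $\phi_{\mu\nu}$ and the same two curvature couplings, without a proof that it is complete. Couplings of the Riemann tensor to two factors of $\phi_{\mu\nu}$ were studied in \cite{JP} and by Joshi, Panda and Vidyarthi \cite{JPV}. The latter authors considered sixteen such terms and obtained a two-function ghost free family by making the coefficient of each higher time derivative vanish. That procedure gives sufficient conditions only.

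In unitary gauge these theories are examples of spatially covariant gravity, which has at most three DOF when the velocity of the lapse is absent \cite{Gao1,Gao2}. Gao and Yao \cite{GaoYao} allowed this velocity and showed that two conditions, called degeneracy and consistency, are then needed. These are nonlinear functional equations. They have been solved for actions quadratic in the velocities \cite{GKY}, and recently for such actions containing also the gradient of the lapse velocity \cite{MK}. In both cases a field transformation removes the lapse velocity from the solution. To our knowledge this has been established only for particular ans\"atze (see also \cite{GaoHu}). Moreover, the two conditions do not apply directly to general curvature couplings, which lead to third time derivatives of the metric.

In this work, we solve the problem for all Lagrangians that are linear in the curvature and in the third derivatives of $\phi$, with no bound on the degree in $\phi_{\mu\nu}$ and with parity violation allowed. We assume a nondegenerate kinetic term for the metric, and we leave the terms $P(\phi,X)+Q(\phi,X)\Box\phi$ free, as they are in the known DHOST and U-DHOST families. We first prove that third time derivatives always bring extra modes. We then solve the conditions of Gao and Yao to all orders. The lapse velocity turns out to enter only in the combination with the extrinsic curvature that appears in \cite{DeFelice,GKY}. That theories of this form have no extra mode is known. Our new results are that there are no others, and the determination of those that need no third derivatives.

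The 3+1 decomposition is set up in section \ref{sec:adm}. Section \ref{sec:theory} introduces the action and the counting of DOF, and states the classification. Sections \ref{sec:third} and \ref{sec:unitary} contain its proof. In section \ref{sec:second} we specialize to Lagrangians without third derivatives, including those of \cite{JPV}. Section \ref{sec:frw} checks an example on an FRW background, and section \ref{sec:concl} summarizes the results and their limits. Two algebraic facts are proved in the supplementary material.

\section{3+1 decomposition}\label{sec:adm}
We use the signature $(-+++)$, write $\phi_\mu=\nabla_\mu\phi$, and assume $X=\phi_\mu\phi^\mu<0$. In the gauge $t=\phi$, the lapse, the unit normal and the induced metric are
\begin{equation}
N=e^{\alpha}=(-X)^{-1/2},\qquad n_\mu=-N\phi_\mu,\qquad h_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu .
\end{equation}
A function of $(\phi,X)$ is thus a function of $(t,\alpha)$. Let $D_i$ be the spatial covariant derivative. The extrinsic curvature, the lapse velocity and the acceleration are
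\begin{equation}
K_{ij}=\tfrac12\mathcal L_n h_{ij},\qquad \rho=\mathcal L_n\alpha,\qquad a_i=D_i\alpha .
\end{equation}
We write $K$ for the trace of $K_{ij}$ and $\sigma_{ij}$ for its traceless part. As the argument of a function, $K$ stands for the whole tensor. These quantities are the components of the second derivative,
\begin{equation}\label{hess}
\phi_{\mu\nu}=-\frac1N\left(K_{\mu\nu}-n_\mu a_\nu-a_\mu n_\nu+\rho\, n_\mu n_\nu\right).
\end{equation}
The acceleration, which is set to zero in the unitary gauge analysis of \cite{JPV}, is kept throughout.

The Gauss, Codazzi and Ricci projections of the Riemann tensor are
\begin{align}
\mathfrak R_{ijkl}&=\mathcal R_{ijkl}+K_{ik}K_{jl}-K_{il}K_{jk},\nonumber\\
V_{ijk}&=D_iK_{jk}-D_jK_{ik},\label{gcr}\\
E_{ij}&=R_{i\mu j\nu}n^\mu n^\nu=-\mathcal L_nK_{ij}+D_ia_j+K_{ik}K^k{}_j+a_ia_j,\nonumber
\end{align}
where $\mathcal R_{ijkl}$ is the intrinsic curvature. In three dimensions $\mathfrak R_{ijkl}$ and $\mathcal R_{ijkl}$ are determined by their contractions $\mathfrak R_{ij}$ and $\mathcal R_{ij}$. We also put $V_i=D^jK_{ij}-D_iK$. Differentiating (\ref{hess}) and using $\mathcal L_na_i=D_i\rho+\rho a_i$, one sees that the components of $\nabla_\lambda\phi_{\mu\nu}$ amount to $\mathcal L_n\rho$, $\mathcal L_nK_{ij}$, $D_i\rho$, $D_lK_{ij}$ and $D_ia_j$, up to terms quadratic in $(\rho,K,a)$ \cite{GaoHu}.

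Below, a ``polynomial'' is a spatially covariant polynomial in $(\rho,K,a)$ with coefficients depending on $(t,\alpha)$, and dots at the end of a formula denote such a polynomial. For a scalar polynomial $W$ we write $W^{ij}=\partial W/\partial K_{ij}$ and $W^l=\partial W/\partial a_l$. The total derivatives we need are
\begin{equation}\label{td}
\nabla_\mu(Wn^\mu)=W_{,\rho}\,\mathcal L_n\rho+W^{ij}\mathcal L_nK_{ij}+W^lD_l\rho+\cdots,\qquad
\nabla_\mu Z^\mu=\frac1N D_l(NZ^l),
\end{equation}
where $Z^l$ is a spatial vector. Equality up to total derivatives is denoted by $\simeq$.

One consequence of covariance will be used several times. A diagonal $K_{ij}$ is invariant under rotations by $\pi$ about the three axes. Hence any vector or antisymmetric rank-two tensor built from $K_{ij}$ and scalars vanishes, and any symmetric rank-two tensor built from them is diagonal together with $K_{ij}$.

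\section{Degenerate Theories in Unitary Gauge}\label{sec:theory}
\subsection{The Action}
We study the action
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\,\big[L+P(\phi,X)+Q(\phi,X)\Box\phi\big],\qquad
L=\mathcal A^{\mu\nu\lambda\tau}R_{\mu\nu\lambda\tau}+\mathcal A^{\lambda\mu\nu}\nabla_\lambda\phi_{\mu\nu}+\mathcal A .
\end{equation}
The three tensors $\mathcal A$ are built from the metric, the Levi-Civita tensor, $\phi_\mu$ and $\phi_{\mu\nu}$, and are polynomials of arbitrary degree in $\phi_{\mu\nu}$. All coefficient functions are analytic on a rectangle in the $(\phi,X)$ plane. By section \ref{sec:adm}, an equivalent form is
\begin{equation}\label{L}
L=A\,\mathcal L_n\rho+A^{ij}\mathcal L_nK_{ij}+B^lD_l\rho+C^{ij,l}D_lK_{ij}+S^{ij}D_ia_j+G^{ij}\mathcal R_{ij}+\ell,
\end{equation}
with arbitrary polynomial coefficients, symmetric in $ij$. By (\ref{gcr}), $L$ can be written without third derivatives of $\phi$ exactly when
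\begin{equation}\label{nothird}
A=0,\qquad B^l=0,\qquad S^{ij}=-A^{ij},\qquad C^{(ij,l)}=0 .
\end{equation}
The last condition says that $D_lK_{ij}$ occurs only through $V_{ijk}$.

\subsection{Counting the Degrees of Freedom}
We set the shift to zero and take as fields $q=(\alpha,v,\gamma)$, where $v=\sqrt h$ and $\gamma$ denotes five coordinates on the unimodular metrics $v^{-2/3}h_{ij}$. A block index $h$ refers to $v$ and $\gamma$ together. Let $\mathcal M$ be the formally self-adjoint $7\times7$ operator obtained by linearizing the field equations about a general configuration. As usual for degeneracy conditions, this configuration is unrestricted. One may think of it as sustained by sources coupled linearly to $q$.

Let $\mathbb A$ be the ring of polynomials in the derivatives of $q$, with coefficients analytic in $(t,q)$. The spatial differential operators with coefficients in $\mathbb A$ form an Ore domain, and so have a skew field of fractions $\mathbb D$. Working over $\mathbb D$ expresses the standard assumption that purely spatial equations are solved with boundary conditions and carry no DOF. A nonzero fraction of polynomials in $\partial_t$ over $\mathbb D$ has an expansion $m\,\partial_t^s+O(\partial_t^{s-1})$ with $0\ne m\in\mathbb D$. We call $s$ its degree and $m$ its leading coefficient. In a product, degrees add and leading coefficients multiply.

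For a square matrix $M$ of such fractions, $\deg M$ denotes the degree of its Dieudonn\'e determinant \cite{Dieudonne,Taelman}. It is the sum of the degrees of the diagonal entries after row reduction to triangular form, and is $-\infty$ if $M$ is singular. It is additive under products, so that for invertible $M_{11}$
\begin{equation}\label{schur}
\deg\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix}=\deg M_{11}+\deg\left(M_{22}-M_{21}M_{11}^{-1}M_{12}\right).
\end{equation}
The last matrix is called the Schur complement of $M_{11}$. If $M=M_s\partial_t^s+O(\partial_t^{s-1})$ has size $d$ and $M_s$ is invertible over $\mathbb D$, then $\deg M=ds$ and $M^{-1}=M_s^{-1}\partial_t^{-s}+O(\partial_t^{-s-1})$.

The Euclidean algorithm brings the linearized equations to triangular form, so $\deg\mathcal M$ is the number of functions needed as initial data. The momentum constraints and the spatial diffeomorphisms account for six of them. The number of DOF is therefore
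\begin{equation}
\mathcal N=\tfrac12\deg\mathcal M-3 .
\end{equation}
We call $L$ \emph{ghost free} if the action (\ref{action}) has $\mathcal N\le3$, that is $\deg\mathcal M\le12$, for all $P$ and $Q$. The term refers only to the absence of the extra mode, and not to the stability of the remaining ones.

\subsection{Regular Lagrangians}
The density $N\sqrt h\,L$ is linear in $\ddot q$. Its $\ddot q$ term is $\Theta_I\ddot q^I$, where $\Theta_Id\dot q^I=\sqrt h\,(A\,d\rho+A^{ij}dK_{ij})$. Consequently
\begin{equation}\label{M}
\mathcal M=\Omega\,\partial_t^3-\mathcal H\,\partial_t^2+O(\partial_t),\qquad
\Omega_{IJ}=\frac{\partial\Theta_I}{\partial\dot q^J}-\frac{\partial\Theta_J}{\partial\dot q^I}.
\end{equation}
Here $\Omega$ is an antisymmetric matrix of functions and $\mathcal H$ is a spatial differential operator. Neither depends on $P$ or $Q$.

We define the \emph{weight} of a term as the total number of derivatives on the fields in it, plus the number of free operators $\partial_i$. Weights add in products of spatial operators. A superscript $(m)$ denotes the part of weight $m$. By rotational invariance, $\mathcal H^{(0)}_{hh}$ is the Hessian with respect to $\dot h_{ij}$ of
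\begin{equation}\label{reg}
N\sqrt h\left(b_1K_{ij}K^{ij}+b_2K^2\right)=N\sqrt h\left(b_1\sigma_{ij}\sigma^{ij}+\tfrac13(b_1+3b_2)K^2\right)
\end{equation}
for some functions $b_{1,2}(t,\alpha)$. We call $L$ \emph{regular} if $b_1$ and $b_1+3b_2$ vanish nowhere. The term $\frac12M_P^2R$ is regular, with $b_1=-b_2=\frac12M_P^2$, and stays so when any terms of weight four or more are added. From now on $L$ is regular.

The block $\mathcal H_{hh}$ is then invertible over $\mathbb D$. Its inverse has a Neumann expansion in increasing weight, each term of which is a differential operator, and identities in $\mathbb D$ can be read weight by weight. Also, $\mathcal H^{(0)}_{\gamma\gamma}$ is definite, which gives
\begin{equation}\label{pos}
y^\dagger\,\mathcal H_{\gamma\gamma}\,y\neq0\qquad\text{for every nonzero } y\in\mathbb D^5 .
\end{equation}
To see this, multiply $y$ on the right by a common denominator, so that it becomes a differential operator, and let $\bar y$ be its part of lowest weight. The part of lowest weight in (\ref{pos}) is $\bar y^\dagger\mathcal H^{(0)}_{\gamma\gamma}\bar y$. Its principal symbol is a definite quadratic form evaluated on the nonzero real symbol of $\bar y$, and does not vanish.

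\subsection{The Ghost Free Lagrangian}
We can now state what the next two sections prove.

\medskip\noindent\textbf{Result 1.} \emph{A regular Lagrangian (\ref{action}) is ghost free if and only if there is a function $\beta(\phi,X)$ such that}
\begin{equation}\label{nf}
L\simeq\hat L=S^{ij}D_ia_j+C^{ij,l}D_l\hat K_{ij}+G^{ij}\mathcal R_{ij}+\ell,\qquad \hat K_{ij}=K_{ij}+\beta\rho\,h_{ij},
\end{equation}
\emph{where $S^{ij}$, $C^{ij,l}$, $G^{ij}$ and $\ell$ are polynomials in $\hat K_{ij}$ and $a_i$ alone, with coefficients depending on $(\phi,X)$. In that case $\mathcal N=3$ for generic $P$.}
\medskip

To interpret this, choose $\omega(t,\alpha)$ with $\omega_{,\alpha}=\beta$ and put $\tilde h_{ij}=e^{2\omega}h_{ij}$. Then
\begin{equation}
\hat K_{ij}=\tfrac12e^{-2\omega}\mathcal L_n\tilde h_{ij}-N^{-1}\omega_{,t}\,h_{ij}.
\end{equation}
In the variables $(N,\tilde h_{ij})$, the Lagrangian (\ref{nf}) is thus spatially covariant gravity with no lapse velocity. The change of variables is an ordinary invertible disformal transformation.

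\section{Removal of the Third Time Derivatives}\label{sec:third}
A nonzero $\Omega$ leads to extra modes when the rest of the kinetic structure is nondegenerate \cite{MS,CNCL}. Here it is degenerate, and a mode gained through $\Omega$ might be compensated by further constraints. We show that this cannot happen in a ghost free theory.

\subsection{The Unimodular Sector}
Let $r$ be the rank of $\Omega_{\gamma\gamma}$. Choose a basis of the five $\gamma$ directions, with entries in $\mathbb A$, whose last $5-r$ vectors span the kernel of $\Omega_{\gamma\gamma}$. Let $Y_\gamma$ be the matrix of these vectors. In this basis
\begin{equation}
\mathcal M_{\gamma\gamma}=\begin{pmatrix}\Omega'\partial_t^3+O(\partial_t^2)&O(\partial_t^2)\\ O(\partial_t^2)&-Y_\gamma^T\mathcal H_{\gamma\gamma}Y_\gamma\,\partial_t^2+O(\partial_t)\end{pmatrix},
\end{equation}
with $\Omega'$ invertible. By (\ref{pos}), $Y_\gamma^T\mathcal H_{\gamma\gamma}Y_\gamma$ has no kernel and is invertible too. Eliminating the first block changes the second only at order $\partial_t$. Hence
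\begin{equation}\label{degg}
\deg\mathcal M_{\gamma\gamma}=3r+2(5-r)=10+r .
\end{equation}

\subsection{The Lapse and Volume Sector}
Let $\mathcal T$ be the self-adjoint $2\times2$ Schur complement of $\mathcal M_{\gamma\gamma}$, computed for $P=Q=0$. We now take
\begin{equation}\label{probe}
Q=-\kappa_0N,\qquad P=e^{-\alpha}\left(\kappa_1\alpha+\tfrac12\kappa_2\alpha^2\right),
\end{equation}
with real constants $\kappa_0,\kappa_1,\kappa_2$. Since $\Box\phi=(\rho-K)/N$, this adds $\kappa_0\alpha\dot v+v(\kappa_1\alpha+\frac12\kappa_2\alpha^2)$ to the density, up to a total derivative. These terms do not involve $\gamma$. By (\ref{schur}) and (\ref{degg}), a ghost free theory must satisfy
\begin{equation}\label{twobytwo}
\deg\begin{pmatrix}\mathcal T_{\alpha\alpha}+\kappa_2v&\mathcal T_{\alpha v}+\kappa_0\partial_t+\kappa_1+\kappa_2\alpha\\ \mathcal T_{v\alpha}-\kappa_0\partial_t+\kappa_1+\kappa_2\alpha&\mathcal T_{vv}\end{pmatrix}\le2-r
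\end{equation}
for all values of the constants.

If $\mathcal T_{vv}=0$, the left side is at least $2$ for generic $\kappa_0$, so $r=0$. Otherwise put $s=\deg\mathcal T_{vv}$ and $\mathcal Y=\mathcal T_{vv}^{-1}\mathcal T_{v\alpha}$. The Schur complement of $\mathcal T_{vv}$ in (\ref{twobytwo}) is a polynomial in the three constants whose values all have degree at most $2-r-s$. Each of its coefficients is a real linear combination of finitely many values, and obeys the same bound. The coefficients we need are
\begin{equation}\label{coef}
\begin{aligned}
1&:\quad \Sigma=\mathcal T_{\alpha\alpha}-\mathcal Y^\dagger\mathcal T_{vv}\mathcal Y, &\qquad\qquad \kappa_0^2&:\quad\partial_t\mathcal T_{vv}^{-1}\partial_t,\\
\kappa_0&:\quad\mathcal Y^\dagger\partial_t-\partial_t\mathcal Y, & \kappa_1&:\quad-\mathcal Y-\mathcal Y^\dagger,\\
\kappa_2&:\quad v-\alpha\mathcal Y-\mathcal Y^\dagger\alpha. &&
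\end{aligned}
\end{equation}
The coefficient of $\kappa_0^2$ has degree $2-s$. Thus $r=0$ in this case as well, and $\Omega_{\gamma\gamma}=0$.

It follows that $\mathcal M_{\gamma\gamma}^{-1}=-\mathcal H_{\gamma\gamma}^{-1}\partial_t^{-2}+O(\partial_t^{-3})$, and for $I=\alpha$ or $v$,
\begin{equation}\label{four}
\mathcal T_{II}=\Omega_{I\gamma}\mathcal H_{\gamma\gamma}^{-1}\Omega_{\gamma I}\,\partial_t^4+O(\partial_t^3).
\end{equation}
Applying (\ref{pos}) to $y=\mathcal H_{\gamma\gamma}^{-1}\Omega_{\gamma I}$ shows that the displayed coefficient vanishes only if $\Omega_{\gamma I}=0$. If $\Omega_{\gamma v}=0$, then $\mathcal T_{vv}$ has degree $2$, because its $\partial_t^2$ coefficient has the nonzero weight-zero part $-\mathcal H^{(0)}_{vv}$. So $\mathcal T_{vv}\neq0$, and $s$ is $2$ or $4$.

The operators $\mathcal Y$ and $\mathcal Y^\dagger$ have the same degree. If it exceeded $2-s$, the bound on the $\kappa_1$ coefficient would make their leading coefficients opposite, while the bound on the $\kappa_0$ coefficient would make them equal. Therefore $\deg\mathcal Y\le2-s$. For $s=4$ the $\kappa_2$ coefficient would then have degree $0$, violating its bound $-2$. We conclude that
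\begin{equation}
s=2,\qquad\Omega_{\gamma v}=0,\qquad\deg\mathcal Y\le0,\qquad\deg\Sigma\le0 .
\end{equation}
The first line of (\ref{coef}) now gives $\deg\mathcal T_{\alpha\alpha}\le2$, so $\Omega_{\gamma\alpha}=0$ by (\ref{four}). Finally, $\mathcal T_{v\alpha}=\mathcal T_{vv}\mathcal Y$ has degree at most $2$ and equals $\Omega_{v\alpha}\partial_t^3+O(\partial_t^2)$. Altogether,
\begin{equation}\label{omega0}
\Omega=0 .
\end{equation}
The bound on the $\kappa_0$ coefficient contains one more piece of information. Writing $\mathcal Y=\mathcal Y_0+O(\partial_t^{-1})$ with $\mathcal Y_0\in\mathbb D$, it requires $\mathcal Y_0=\mathcal Y_0^\dagger$.

\subsection{The Degeneracy Conditions}
Equation (\ref{omega0}) says that $A\,d\rho+A^{ij}dK_{ij}$ is closed as a one-form in the velocities. Radial integration gives a scalar polynomial $W$ with $A=-W_{,\rho}$ and $A^{ij}=-W^{ij}$. By (\ref{td}),
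\begin{equation}\label{L1}
L_1=L+\nabla_\mu(Wn^\mu)
\end{equation}
has the form (\ref{L}) with $A=A^{ij}=0$, and is of first order in time. Let $p_I$ be its momenta. Then $\mathcal H=\delta p/\delta\dot q$ is self-adjoint, and
\begin{equation}
\mathcal M=-\partial_t\mathcal H\partial_t-\mathcal J\partial_t+O(1),\qquad\mathcal J=\mathcal B-\mathcal B^\dagger,\qquad\mathcal B=\frac{\delta p}{\delta q}\bigg|_{\dot q}.
\end{equation}
Define the column
\begin{equation}
\xi=(1,\mathcal U),\qquad\mathcal U=-\mathcal H_{hh}^{-1}\mathcal H_{h\alpha},
\end{equation}
so that $(\mathcal H\xi)_h=0$. The operator $\Sigma$ is the Schur complement of $\mathcal M_{hh}$. It is unchanged when the $\alpha$ direction is replaced by $\xi$, and after this replacement the off-diagonal blocks of $\mathcal M$ are $O(\partial_t)$. Since $\dot\xi$ has no $\alpha$ component, $\xi^\dagger\mathcal H\dot\xi=0$. We obtain
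\begin{equation}\label{sigma}
\deg\mathcal M=12+\deg\Sigma,\qquad\Sigma=-\partial_t\,(\xi^\dagger\mathcal H\xi)\,\partial_t-(\xi^\dagger\mathcal J\xi)\,\partial_t+O(1).
\end{equation}
Furthermore, $\mathcal Y$ is the $v$ component of $\mathcal M_{hh}^{-1}\mathcal M_{h\alpha}$, so $\mathcal Y_0=-\mathcal U^v$. A ghost free theory therefore satisfies three conditions:
\begin{itemize}
\item \textbf{Con1}: $\mathcal H\xi=0$.
\item \textbf{Con2}: $\xi^\dagger\mathcal J\xi=0$.
\item \textbf{Con3}: the operator $\mathcal U^v$ is self-adjoint.
\end{itemize}
The first two are the degeneracy and consistency conditions of \cite{GaoYao}. The third comes from the freedom of $Q$.

\section{Solution of the Conditions in Unitary Gauge}\label{sec:unitary}
A priori $\mathcal U$ is nonlocal and depends on the velocities. We shall show that it is the generator of a rescaling of $h_{ij}$.

\subsection{The Null Vector Contains No Derivative Operators}
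Because $L_1$ is linear in the spatial derivatives of the velocities, $\mathcal H$ is a first-order operator. Being self-adjoint, it has the form $\mathcal H=\mathcal H_\circ+\mathcal H^l\partial_l$ with antisymmetric matrices $\mathcal H^l$.

Expand $\mathcal U$ in weight and write $\mathcal U=u+\mathcal U'$, where $u$ is the series of functions obtained by applying $\mathcal U$ to the constant $1$. Put $\xi_0=(1,u)$. Applying Con1 to the constant $1$ shows that $\mathcal H$ annihilates the function $\xi_0$. As an identity between operators, this reads $\mathcal H\xi_0=\mathcal H^l\xi_0\partial_l$. Using Con1 again,
\begin{equation}\label{Uprime}
\mathcal H_{hh}\,\mathcal U'=-(\mathcal H^l\xi_0)_h\,\partial_l,\qquad
\mathcal U'^\dagger\mathcal H_{hh}\,\mathcal U'=(\xi-\xi_0)^\dagger\mathcal H(\xi-\xi_0)=\xi_0^T\mathcal H^l\xi_0\,\partial_l=0 .
\end{equation}
Suppose $\mathcal U'\ne0$. By the first equation, its part of lowest weight has the form $z^l\partial_l$. A nonzero operator $z^{v\,l}\partial_l$ cannot be self-adjoint, so Con3 implies that $z^l$ has only $\gamma$ components. The lowest-weight part of the second equation is then
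\begin{equation}
(z^l\partial_l)^\dagger\,\mathcal H^{(0)}_{\gamma\gamma}\,(z^m\partial_m)=0,
\end{equation}
which is impossible since $\mathcal H^{(0)}_{\gamma\gamma}$ is definite. Hence $\mathcal U=u$ acts by multiplication. We regard it as a tensor, $\delta h_{ij}=u_{ij}\,\delta\alpha$.

\subsection{Homogeneous Configurations}
When all spatial derivatives of the fields vanish, $L_1$ reduces to a rotation-invariant polynomial $\Lambda(\rho,K)$. Con1 says that its Hessian has the null vector $\delta\rho=1$, $\delta K_{ij}=\frac12u_{ij}$. The quadratic part of $\Lambda(0,K)$ is the nondegenerate form in (\ref{reg}). It is shown in part 1 of the supplementary material that the null vector of such a polynomial is constant and isotropic. Thus, for a function $\beta(t,\alpha)$ determined by the quadratic part of $\Lambda$,
\begin{equation}\label{uhom}
u_{ij}=-2\beta h_{ij}\qquad\text{on homogeneous configurations.}
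\end{equation}

In Con1 and Con2 the explicit time is only a parameter. At a fixed value of $t$ we may therefore change the variables to $\alpha$ and $\tilde h_{ij}=e^{2\omega}h_{ij}$, with $\omega_{,\alpha}=\beta$, and the velocities to $\rho$ and $\tilde K_{ij}=e^{2\omega}\hat K_{ij}$. Under this change $\mathcal H$ transforms as a tensor and $\xi$ as a vector. The operator $\mathcal B$ acquires two extra terms, one with a factor $\mathcal H$ on the left and one that is a symmetric matrix of functions. Neither contributes to $\xi^T\mathcal J\xi$, so Con1 and Con2 are preserved. The change also preserves weights, regularity and the form of $L_1$.

Until (\ref{gamma}) we work in the new variables and drop the tildes. Then $u$ vanishes on homogeneous configurations.

\subsection{General Configurations}
We claim that $u=0$. Suppose not, and let $u^{(m)}$ be its part of lowest weight, where $m\ge1$. Con1 gives $\mathcal H_{h\alpha}=-\mathcal H_{hh}u$ and $\mathcal H_{\alpha\alpha}=u^T\mathcal H_{hh}u$. Therefore
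\begin{equation}\label{low}
\mathcal H^{(m)}_{\alpha h}=-u^{(m)T}\mathcal H^{(0)}_{hh},\qquad\mathcal H^{(m)}_{\alpha\alpha}=0,\qquad\mathcal H^{(2m)}_{\alpha\alpha}=u^{(m)T}\mathcal H^{(0)}_{hh}u^{(m)} .
\end{equation}
The momentum $p_\alpha$ is at most linear in $D_l\rho$, $D_lK_{ij}$, $D_ia_j$ and $\mathcal R_{ij}$. The first two equations in (\ref{low}) show that $p_\alpha^{(m+1)}$ does not contain $\rho$, $D_l\rho$ or $D_lK_{ij}$. So
\begin{equation}\label{Psi}
p_\alpha^{(m+1)}=\sqrt h\,\Psi,\qquad\Psi=s^{ij}D_ia_j+\chi^{ij}\mathcal R_{ij}+\psi,
\end{equation}
where $s^{ij}$, $\chi^{ij}$ and $\psi$ are polynomials in $(K,a)$. By the first equation in (\ref{low}), $u^{(m)}$ is obtained from $\partial\Psi/\partial K_{ij}$ by an invertible linear map of weight zero.

Next we use Con2. The momenta of weights $0$ and $1$ contain no spatial derivatives, because no scalar or symmetric tensor is linear in $a_i$. Hence $\mathcal J^{(0)}$ and $\mathcal J^{(1)}$ are antisymmetric matrices of functions, and they drop out of $\xi^T\mathcal J\xi$. All other terms that contain $u$ have weight at least $m+2$. At weight $m+1$, Con2 therefore reduces to $\mathcal J^{(m+1)}_{\alpha\alpha}=0$. In other words, the linearization of $\sqrt h\,\Psi$ with respect to $\alpha$,
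\begin{equation}
\sqrt h\left(s^{lm}D_lD_m+\frac{\partial\Psi}{\partial a_l}D_l+\text{a function}\right),
\end{equation}
is self-adjoint. This is equivalent to
\begin{equation}\label{helm}
\frac{\partial\Psi}{\partial a_l}=D_ms^{lm}.
\end{equation}
The left side does not contain $D_mK_{ij}$, so $s^{lm}$ is independent of $K_{ij}$. Then the right side is independent of $K_{ij}$, so $\partial\Psi/\partial K_{ij}$ is independent of $a_l$. It follows that
\begin{equation}
\frac{\partial\Psi}{\partial K_{ij}}=\frac{\partial\psi(K,0)}{\partial K_{ij}}+\frac{\partial f}{\partial K_{ij}},\qquad f=\chi^{kl}(K,0)\,\mathcal R_{kl}.
\end{equation}
The first term vanishes, since $u^{(m)}$ vanishes on homogeneous configurations. Thus $u^{(m)}$ is linear and homogeneous in $\mathcal R_{ij}$.

The right side of the third equation in (\ref{low}) is now homogeneous of degree two in $\mathcal R_{ij}$, whereas $\mathcal H_{\alpha\alpha}$ is at most linear in it. Both sides must vanish. With $\theta$ denoting the trace of $K_{ij}$, (\ref{reg}) turns this into
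\begin{equation}\label{eik}
\frac1{b_1}\frac{\partial f}{\partial\sigma_{ij}}\frac{\partial f}{\partial\sigma^{ij}}+\frac{3}{b_1+3b_2}\left(\frac{\partial f}{\partial\theta}\right)^2=0 .
\end{equation}
By part 2 of the supplementary material, (\ref{eik}) forces $f$ to be independent of $K_{ij}$. This gives $u^{(m)}=0$, a contradiction. Hence $u=0$ and $\xi=(1,0)$.

\subsection{Terms Linear in the Lapse Velocity}
Con1 now says that the whole momentum $p_\alpha$ is independent of the velocities. It has the form (\ref{Psi}), with coefficients that depend on $a_i$ only, and Con2 is again equation (\ref{helm}).

The $\mathcal R_{ij}$ terms of (\ref{helm}) show that $\chi^{ij}$ is independent of $a_l$. We may then write $\chi^{ij}=f_{1,\alpha}h^{ij}$ with $f_1=f_1(t,\alpha)$. The $D_ia_j$ terms give
\begin{equation}
\frac{\partial s^{ij}}{\partial a_l}=\frac12\left(\frac{\partial s^{li}}{\partial a_j}+\frac{\partial s^{lj}}{\partial a_i}\right).
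\end{equation}
So $\partial s^{ij}/\partial a_l$ is totally symmetric, and $s^{ij}=-\partial^2f_0/\partial a_i\partial a_j$ for a scalar polynomial $f_0(a)$. Consider
\begin{equation}\label{gamma}
\Gamma=\int d^3x\sqrt h\,\left(f_0+f_1\mathcal R\right).
\end{equation}
The difference $p_\alpha-\delta\Gamma/\delta\alpha$ satisfies (\ref{helm}) with $s^{ij}=\chi^{ij}=0$. It is therefore $\sqrt h$ times a function of $(t,\alpha)$, which can be absorbed in $f_0$. Thus $p_\alpha=\delta\Gamma/\delta\alpha$.

We return to the original variables. After a spatial integration by parts, $\Gamma$ keeps the form (\ref{gamma}), with new $f_0$ and $f_1$. Its time derivative corresponds to the Lagrangian $\nabla_\mu(f_0n^\mu)+L_{f_1}$, where
\begin{equation}\label{Lf}
L_{f_1}=\left(\frac{f_{1,t}}{N}+f_{1,\alpha}\rho\right)\mathcal R-f_1\left(2\mathcal R^{ij}-\mathcal Rh^{ij}\right)K_{ij}-2f_{1,\alpha}\,a_i\left[V^i+(K^{ij}-Kh^{ij})a_j\right]\simeq0 .
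\end{equation}
Subtracting this Lagrangian shifts the momenta by $-\delta\Gamma/\delta q$. Hence the spatial integral of $N\sqrt h\,L_2$, with
\begin{equation}\label{L2}
L_2=L-L_{f_1}+\nabla_\mu\big[(W-f_0)n^\mu\big],
\end{equation}
is invariant under
\begin{equation}\label{shift}
\delta\rho=\epsilon(x),\qquad\delta K_{ij}=-\beta\,\epsilon(x)\,h_{ij}
\end{equation}
for every function $\epsilon$. These variations leave $\hat K_{ij}$ fixed and can be used to bring $\rho$ to zero. Up to a spatial divergence, $L_2$ is therefore equal to its value at $\rho=0$ with $K_{ij}$ replaced by $\hat K_{ij}$. This is (\ref{nf}). Both sides are covariant under time-dependent spatial diffeomorphisms, so the equivalence also holds with a nonzero shift.

Conversely, the Lagrangian (\ref{nf}) has $p_\alpha=0$ in the variables $(\alpha,\tilde h_{ij})$. It satisfies Con1 and Con2, with $\xi$ a column of functions. Adding $Q\Box\phi$, or any term without derivatives of $q$, leaves $\mathcal H$ unchanged and adds an antisymmetric matrix of functions to $\mathcal J$. The two conditions continue to hold, and (\ref{sigma}) gives $\deg\mathcal M\le12$. A change of field variables alters $\mathcal M$ only by a congruence and a term without derivative operators, so this bound does not depend on our choice of $q$. Lastly, $\mathcal Y_0$ is a function, and the $\kappa_1$ and $\kappa_2$ coefficients in (\ref{coef}) have the degree-zero parts $-2\mathcal Y_0$ and $v-2\alpha\mathcal Y_0$. These cannot both vanish, so $\deg\mathcal M=12$ for generic $\kappa_1$ and $\kappa_2$. This completes the proof of Result 1.

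\section{Lagrangians Without Third Derivatives of the Scalar Field}\label{sec:second}
\subsection{All Orders}
We now determine which Lagrangians (\ref{nf}) arise from the curvature and $\phi_{\mu\nu}$ alone. Let $L$ be ghost free and satisfy (\ref{nothird}). Then $W$ is independent of $\rho$, and $W^{ij}$ is the coefficient of $E_{ij}$ in $L$. The term (\ref{Lf}) also satisfies (\ref{nothird}). After renaming $W-f_0$ as $W$, equation (\ref{L2}) reads
\begin{equation}
L_2=W^{ij}D_ia_j+W^lD_l\rho+C^{ij,l}D_lK_{ij}+G^{ij}\mathcal R_{ij}+\cdots,\qquad C^{(ij,l)}=0 .
\end{equation}
We introduce
\begin{equation}
w=h_{ij}W^{ij},\qquad C^l=h_{ij}C^{ij,l},\qquad Y^l=W^l-\beta C^l,\qquad\partial_*=\frac{\partial}{\partial\rho}-\beta h_{ij}\frac{\partial}{\partial K_{ij}},
\end{equation}
and denote the derivatives of $w$ by $w^{ij}$ and $w^l$, as for $W$. Invariance under (\ref{shift}) requires $\partial_*L_2-D_lY^l+\cdots=0$, where $\partial_*$ acts on the polynomial coefficients. The terms in $D_ia_j$, $D_l\rho$ and $D_lK_{ij}$ give, respectively,
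\begin{equation}\label{three}
\frac{\partial Y^{(i}}{\partial a_{j)}}=-\beta w^{ij},\qquad\frac{\partial Y^l}{\partial\rho}=-\beta w^l,\qquad\frac{\partial Y^l}{\partial K_{ij}}=\partial_*C^{ij,l}.
\end{equation}

Differentiating the first equation in $\rho$ and using the second, we find that $\beta w$ is affine in $a_i$. No vector can be built from $K_{ij}$, so $\beta w$ is independent of $a_i$. The first equation then says that $Y^l+\beta w^{lm}a_m$ is a Killing vector in the space of the $a_i$. Its translation and rotation parts are a vector and an antisymmetric tensor built from $(\rho,K)$, and both vanish. Thus
\begin{equation}\label{Y}
Y^l=-\beta w^{lm}a_m .
\end{equation}
Contract the third equation with $\eta_i\eta_j\eta_l$, for an arbitrary vector $\eta$, and set $a=\eta$. Since $C^{(ij,l)}=0$, the result states that $\beta w$ is affine along each direction $\delta K_{ij}=\eta_i\eta_j$. On diagonal matrices $\beta w$ is therefore symmetric and affine in each eigenvalue. It is a combination of the elementary symmetric polynomials $e_0=1$, $e_1$, $e_2$, $e_3$ of the eigenvalues. Setting $\rho=0$ in $L_2$ gives the necessity part of the following statement.

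\medskip\noindent\textbf{Result 2.} \emph{Up to total derivatives, the regular ghost free Lagrangians without third derivatives are exactly the regular Lagrangians (\ref{nf}) in which $G^{ij}$ and $\ell$ are arbitrary, $C^{(ij,l)}=0$, and}
\begin{equation}\label{list}
S^{ij}=W^{ij},\qquad W^l=\beta\left(C^l-w^{lm}a_m\right),\qquad\beta w=\sum_{p=0}^3c_p(t,\alpha)\,e_p(\hat K)
\end{equation}
\emph{for some scalar polynomial $W(\hat K,a)$ and functions $c_p$.}
\medskip

For sufficiency we construct the covariant Lagrangian. Given (\ref{list}), define
\begin{equation}
\Delta^{lm}=W^{lm}(K,a)-W^{lm}(\hat K,a)=-\int_0^\rho d\rho'\,\beta\,w^{lm}(K+\beta\rho'h),
\end{equation}
which is independent of $a_i$. Put $Z^l=\Delta^{lm}a_m$ and
\begin{equation}\label{recon}
L=\hat L+\nabla_\mu Z^\mu-\nabla_\mu\big[W(K,a)\,n^\mu\big].
\end{equation}
The coefficient of $D_l\rho$ in (\ref{recon}) is $\beta C^l(\hat K,a)-\beta w^{lm}(\hat K)a_m-W^l(K,a)$. It vanishes by (\ref{list}), because $\beta w^l=0$ implies $W^l(K,a)=W^l(\hat K,a)$. The remaining terms are
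\begin{equation}
L=W^{ij}(K,a)\,E_{ij}+\left[C^{ij,l}(\hat K,a)+a_m\frac{\partial\Delta^{lm}}{\partial K_{ij}}\right]D_lK_{ij}+G^{ij}(\hat K,a)\,\mathcal R_{ij}+\cdots .
\end{equation}
Each $e_p$ is a contraction of $p$ factors of $K$ with the antisymmetrized Kronecker delta, so $\eta_i\eta_j\eta_l\,\partial^2e_p/\partial K_{ij}\partial K_{lm}=0$. The square bracket thus has no totally symmetric part, and $L$ satisfies (\ref{nothird}). It is ghost free by Result 1.

The conditions (\ref{list}) are solved at once. For $\beta=0$, $W$ is any polynomial in $K_{ij}$ alone, and $C^{ij,l}$ is restricted only by $C^{(ij,l)}=0$. Where $\beta\neq0$,
\begin{equation}
W=W_0(\sigma,a)+\frac1{3\beta}\sum_{p=0}^3c_p\int_0^{\hat K}d\theta\;e_p\!\left(\sigma+\tfrac13\theta h\right)
\end{equation}
with $W_0$ arbitrary. The second condition then fixes the trace $C^l$ and leaves the rest of $C^{ij,l}$ free. The all-order family of \cite{DeFelice} built from $\hat K_{ij}$ corresponds to the term $\ell$. The polynomials $G^{ij}$, $C^{ij,l}$ and $W$ give the Gauss, Codazzi and Ricci couplings at every order.

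\subsection{Curvature Coupled to Two Second Derivatives}
Consider $L=\frac12M_P^2R+L^{(4)}$, where $L^{(4)}$ is the general parity-even term that is linear in the Riemann tensor and quadratic in $\phi_{\mu\nu}$, with any number of factors $\phi_\mu$. It contains the sixteen Lagrangians of \cite{JPV}. By (\ref{hess}) and (\ref{gcr}), $L^{(4)}$ has 22 terms with coefficients depending on $(\phi,X)$. Eighteen are the contractions of $E_{ij}$ and of $\mathfrak R_{ij}$ with the tensors
\begin{gather}
K^2h^{ij},\quad K_{kl}K^{kl}h^{ij},\quad KK^{ij},\quad K^{ik}K_k{}^j,\quad a_ka^kh^{ij},\quad a^ia^j,\label{six}\\
\rho^2h^{ij},\quad\rho Kh^{ij},\quad\rho K^{ij}.\label{rhoterms}
\end{gather}
The other four are $\rho\,a^iV_i$ and
\begin{equation}\label{cod}
Ka^iV_i,\qquad K^{ij}a_iV_j,\qquad a^iK^{jk}V_{ijk}.
\end{equation}

This Lagrangian is regular, with $\beta=0$. Suppose it is ghost free. The coefficient of $E_{ij}$ is $W^{ij}$ with $W=-M_P^2K+W_3$, where $W_3$ has weight three and vanishes at $K_{ij}=0$. By (\ref{Y}), $W-f_0$ is independent of $a_i$. Setting $K_{ij}=0$ shows that $f_0$ is independent of $a_i$, and hence so is $W$. Therefore
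\begin{equation}\label{W3}
W_3=w_1K^3+w_2KK_{ij}K^{ij}+w_3K^i{}_jK^j{}_kK^k{}_i .
\end{equation}
For any $W$ that depends on $K_{ij}$ and $(t,\alpha)$ only, a direct calculation gives
\begin{equation}\label{ibp}
W^{ij}E_{ij}+\nabla_\mu(Wn^\mu)=W^{ij}\left(D_ia_j+a_ia_j-K_{ik}K^k{}_j\right)+KW+\frac{W_{,t}}{N}+\rho\,W_{,\alpha}.
\end{equation}
Since $L_2$ contains no $D_l\rho$ and $\beta=0$, invariance under (\ref{shift}) means that $L_2$ is independent of $\rho$. The terms with $\rho$ that come from $f_0$ and $f_1$ have weight at most three. At weight four, $\rho$ occurs in the contractions of $\mathfrak R_{ij}$ with (\ref{rhoterms}), in $\rho\,a^iV_i$, and in $\rho\,W_{3,\alpha}$. The first group contains $\mathcal R_{ij}$, the second contains $V_i$ and the third contains neither, so they vanish separately. Conversely, when they vanish, (\ref{ibp}) brings $L$ to the form (\ref{nf}). We have shown the following.

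\medskip\noindent\textbf{Result 3.} \emph{The Lagrangian $\frac12M_P^2R+L^{(4)}$ is ghost free if and only if $L^{(4)}$ is a sum of}
\begin{itemize}
\item \emph{the six contractions of $\mathfrak R_{ij}$ with (\ref{six}) and the three terms (\ref{cod}), multiplied by arbitrary functions of $(\phi,X)$, and}
\item \emph{the term $W_3^{ij}E_{ij}$, where $w_1$, $w_2$ and $w_3$ in (\ref{W3}) are arbitrary functions of $\phi$ alone.}
\end{itemize}

The final unitary gauge Lagrangian of \cite{JPV} consists of $\mathfrak R\,(K^2-K_{ij}K^{ij})$ and $\mathfrak R^{ikjl}K_{ij}K_{kl}$, which are two members of the nine-function family. The three terms of the second kind contain $\mathcal L_nK_{ij}$, so they are missed when its coefficient is required to vanish. The simplest, with $w_1=b(\phi)/3$, is
\begin{equation}\label{ex}
b\,K^2h^{ij}E_{ij}=\frac{b}{X^2}\,R^{\mu\nu}\phi_\mu\phi_\nu\left(\Box\phi-\frac{\phi^\lambda\phi^\tau\phi_{\lambda\tau}}{X}\right)^2 .
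\end{equation}
By (\ref{ibp}), the $w_i$ may also depend on $X$ if one adds $-\rho\,W_{3,\alpha}$, which is quartic in $\phi_{\mu\nu}$.

\section{Check on an FRW Background}\label{sec:frw}
The restriction on $b$ can be seen directly. Take $ds^2=-N^2dt^2+e^{2\zeta}d\vec x^{\,2}$ and $H=\dot\zeta/N$, so that $K=3H$ and $h^{ij}E_{ij}=-3(\dot H/N+H^2)$. Add (\ref{ex}) to $\frac12M_P^2R+P$, with a general function $b(t,\alpha)$. After an integration by parts the density is
\begin{equation}
Ne^{3\zeta}\left[-3M_P^2H^2+P+9H^3\left(\frac{b_{,t}}{N}+b_{,\alpha}\,\rho\right)\right].
\end{equation}
The Hessian of the bracket with respect to $(\rho,H)$ has determinant $-(27\,b_{,\alpha}H^2)^2$. It is degenerate exactly when $b$ is independent of $X$, in agreement with Result 3.

A check of this kind is not sufficient in general. For example, $a_ka^kR_{\mu\nu}n^\mu n^\nu$ and $\rho\,a^iV_i$ vanish on every FRW metric, but Result 3 shows that neither is ghost free when added to the Einstein-Hilbert term.

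\section{Conclusion}\label{sec:concl}
We have found all regular ghost free theories in unitary gauge that are polynomial in $\phi_{\mu\nu}$ and at most linear in the curvature and the third derivatives of $\phi$. Third time derivatives must be absent from the field equations. The null direction of the kinetic matrix must be a rescaling of the spatial metric, by a factor that depends only on $\phi$ and $X$. The Lagrangian is then equivalent to (\ref{nf}). Those without third derivatives are given by (\ref{list}), and Result 3 completes the analysis of the couplings studied in \cite{JPV}.

The assumption of polynomial dependence cannot simply be dropped. For a constant $c\neq0$, the Lagrangian
\begin{equation}
\sigma_{ij}\sigma^{ij}-\frac23\,\frac{K^2}{1+c\rho}+\mathcal R
\end{equation}
has momenta without spatial derivatives and a Hessian with the null direction $\delta K=cK\,\delta\rho/(1+c\rho)$. It satisfies Con1 and Con2 for all $P$ and $Q$. Its null direction depends on the velocities, so it is not of the form (\ref{nf}). Theories that are quadratic in the third derivatives, such as those of \cite{MK}, also lie outside our class, as do those that are nonlinear in the curvature.

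The classification does not cover theories with a degenerate metric kinetic term, or theories in which the extra mode disappears only for tuned $P$ and $Q$ or only on vacuum solutions. It also does not decide which of the theories are degenerate in every gauge, or which have stable cosmological solutions. Within the class considered here, these last two questions can now be studied starting from (\ref{nf}).

\section*{Supplementary Material}
\subsection*{1. Invariant polynomials with vanishing Hessian}
Let $\Lambda(\rho,K)$ be a rotation-invariant polynomial in a scalar $\rho$ and a symmetric $3\times3$ matrix $K$. Assume that its Hessian determinant vanishes identically and that $\Lambda_{KK}$ is invertible at the origin. The null vector is $(1,U)$, with $U=-\Lambda_{KK}^{-1}\Lambda_{K\rho}$ near the origin. We show that $U=-\beta I$ for a constant $\beta$, where $I$ is the unit matrix. The first step, that the null lines are straight, goes back to Gordan and Noether \cite{GN}.

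Put $\pi=\Lambda_K$. Near the origin $(\rho,\pi)$ are coordinates, and the null vector is $\partial/\partial\rho$ at fixed $\pi$. It annihilates $\Lambda_\rho$, so $\Lambda_\rho=\Phi(\pi)$ for some function $\Phi$. Differentiating in $K$ gives $U=-\Phi_\pi$. Hence $U$ is constant along the null lines, and they are straight. With $U_0(K)=U(0,K)$,
\begin{equation}
\pi\big(\rho,K+\rho\,U_0(K)\big)=\pi(0,K).
\end{equation}
Both sides are polynomials in $\rho$, so this holds for all $\rho$. Differentiating in $K$ and taking determinants, we get
\begin{equation}
\det\Lambda_{KK}\big(\rho,K+\rho\,U_0\big)\;\det\left(1+\rho\,\partial_KU_0\right)=\det\Lambda_{KK}(0,K)\neq0 .
\end{equation}
A product of two polynomials in $\rho$ is a nonzero constant only if both are constant. Thus $\det(1+\rho\,\partial_KU_0)=1$, and $\partial_KU_0$ is nilpotent.

Now let $K$ be diagonal with distinct eigenvalues $K_i$. Then $U_0$ is diagonal, with entries $U_i$. Rotational covariance gives $\partial_KU_0\cdot[O,K]=[O,U_0]$ for every antisymmetric $O$. Taking $O$ in the $ij$ plane shows that $(U_i-U_j)/(K_i-K_j)$ is an eigenvalue of $\partial_KU_0$. By nilpotency it vanishes, so $U_0$ is proportional to $I$ for these $K$, and by covariance and continuity for all small $K$.

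It follows that $\Phi$ is a function of $\operatorname{tr}\pi$ alone and $U=-\Phi'(\operatorname{tr}\pi)\,I$. The trace of the nilpotent map $\partial_KU_0$ is then
\begin{equation}
0=-\Phi''\,\Lambda_{KK}(I,I).
\end{equation}
At the origin $\Lambda_{KK}$ is invertible and rotation invariant, so $\Lambda_{KK}(I,I)\neq0$ there and nearby. Hence $\Phi''=0$, and $\beta=\Phi'$ is constant.

\subsection*{2. Covariant polynomials with null gradient}
Let $f=\chi^{ij}(K)\mathcal R_{ij}$, where $\chi^{ij}$ is a rotation-covariant polynomial, and suppose that (\ref{eik}) holds for all $K_{ij}$ and $\mathcal R_{ij}$. We show that $f$ is independent of $K_{ij}$.

Write $f=\sum_jf_{[j]}$, with $f_{[j]}$ homogeneous of degree $j$ in $\sigma_{ij}$. By covariance,
\begin{equation}
f_{[0]}=\chi_0(\theta)\,\mathcal R,\qquad f_{[1]}=\chi_1(\theta)\,\sigma^{ij}\mathcal R_{ij}.
\end{equation}
At $\sigma_{ij}=0$, equation (\ref{eik}) becomes
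\begin{equation}
\frac{\chi_1^2}{b_1}\left(\mathcal R_{ij}\mathcal R^{ij}-\tfrac13\mathcal R^2\right)+\frac{3\,\chi_0'^{\,2}}{b_1+3b_2}\,\mathcal R^2=0 .
\end{equation}
The trace and the traceless part of $\mathcal R_{ij}$ are independent, so $\chi_1=0$ and $\chi_0'=0$.

Suppose that $j\ge2$ is the smallest index with $f_{[j]}\neq0$, apart from $j=0$. The second term of (\ref{eik}) has degree at least $2j$ in $\sigma_{ij}$. The part of degree $2j-2$ therefore comes from the first term alone, and is the sum of the squares of the $\sigma$ derivatives of $f_{[j]}$, divided by $b_1$. Its vanishing forces $f_{[j]}=0$, a contradiction. Thus $f=\chi_0\mathcal R$ with $\chi_0$ independent of $K_{ij}$.

\end{document}
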